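\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bom}{\mathbf{m}}
\newcommand{\boe}{\mathbf{e}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\ep}{\varepsilon}
\newcommand{\rd}{\partial}
\newcommand{\db}{\bar\partial}
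\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\dist}{dist}

\title[Triangular skyrmion crystals]{Triangular skyrmion crystals and chiral magnetic fields of prescribed degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We minimize the Landau--Lifshitz energy with Dzyaloshinskii--Moriya interaction on a flat torus among all maps of a given negative degree. For the Bogomol'nyi potential, we prove that minimizers approach a triangular lattice of skyrmions at weak coupling, whatever the density. For general Zeeman and anisotropy terms, we prove the same at high density, whatever the coupling. The results are uniform in the number of skyrmions, and the minimal energy is computed to the order at which the lattice is selected. The proof reduces the field theory to a pair interaction of logarithmic and biharmonic type, to which the recent theorem on universal optimality of the triangular lattice applies.
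\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Landau--Lifshitz energy
\[
E_r[\bn]=D[\bn]+rH[\bn]+V[\bn],\qquad r>0,
\]
of maps $\bn:T\to\Sph$ on a flat torus $T=\R^2/\Gamma$, where
\begin{gather*}
D[\bn]=\frac12\int_T|\nabla\bn|^2dx,\qquad
H[\bn]=\int_T(\bn-\boe_3)\cdot(\nabla\times\bn)\,dx,\\
V[\bn]=\frac12\int_T(1-n_3)^2dx,
\end{gather*}
and $\nabla=(\rd_1,\rd_2,0)$ in the curl. We prescribe the topological degree
\[
Q[\bn]=\frac1{4\pi}\int_T\bn\cdot\rd_1\bn\times\rd_2\bn\,dx
\]
and write $\cM_k=\{\bn\in H^1(T;\Sph)\mid Q[\bn]=k\}$. A skyrmion has degree $-1$, so we call $\rho=N/|T|$ the \emph{density} of the class $\cM_{-N}$, $N\geq1$.

The energy describes a thin chiral ferromagnet, with exchange energy $D$ and Dzyaloshinskii--Moriya interaction $H$. The potential is the combination $V=Z-A$ of the Zeeman and anisotropy energies
\[
Z[\bn]=\int_T(1-n_3)\,dx,\qquad A[\bn]=\frac12\int_T(1-n_3^2)\,dx.
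\]
The characteristic pattern of such films is a triangular lattice of skyrmions, predicted in \cite{BH} and imaged in \cite{Yu}.

\medskip

The single skyrmion in the plane is now well understood. Melcher \cite{Mel} proved existence of minimizers of degree $-1$. D\"oring and Melcher \cite{DM} found an explicit minimizer of $E_r$ for $r\le1$. Uniqueness and radial symmetry for other potentials were recently obtained in \cite{Duan,DMSS,Li}.

Much less is known about many skyrmions. Ibrahim, Miura, Rom\'an and Shimizu \cite{IMRS} computed the infimum of $E_r$ on the plane in every degree, and showed that for $r<1$ it is not attained in degrees below $-1$. They predicted a skyrmion lattice phase, and noted that their analysis does not reach its structure. Muratov, Simon and Slastikov \cite{MSS} constructed minimizers of higher degree in bounded domains. Li and Melcher \cite{LM} obtained lattice solutions by bifurcation in a model without the constraint $|\bn|=1$. Lattices are studied by approximate and numerical methods in \cite{RSN,SSW}, and \cite{SSW} asks for a rigorous theory on tori. None of these works derives the lattice from minimization among all maps. We do so here at prescribed degree.

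\medskip

We use the coordinates
\[
z=x_1+ix_2,\qquad u=\frac{n_2+in_1}{1+n_3}\in\hat\C=\C\cup\{\infty\}.
\]
The skyrmion of radius $c$ is $u=c/z$, and the minimizer of \cite{DM} has $c=2r$. Its tail is not square integrable, so the interaction between skyrmions has long range.

Let $\triangle$ be the triangular lattice of covolume one and $\zeta$ its Weierstrass zeta function. Then
\[
w_\triangle(z)=\zeta(z)-\pi\bar z
\]
is $\triangle$-periodic, with one skyrmion per cell. Let $\cL$ be the set of maps $\R^2\to\Sph$ whose coordinate is $e^{i\vartheta}w_\triangle(e^{i\vartheta}z+z_0)$ for some $\vartheta\in\R$ and $z_0\in\C$. Two constants will appear:
\begin{align*}
\cS_\triangle&=3\sum_{(k,l)\in\Z^2\setminus\{0\}}(k^2+kl+l^2)^{-2}\approx23.13,\\
\cW_\triangle&=\lim_{R\to0}\Big(\int_{(\C/\triangle)\setminus B_R}|w_\triangle|^2dx+2\pi\log R\Big)\approx-8.30.
\end{align*}
The second is the Coulomb renormalized energy of $\triangle$ in the sense of \cite{SS}, up to normalization.

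We consider sequences of tori $T_j=\R^2/\Gamma_j$ and integers $N_j\ge1$, and often drop the index $j$. Given $\bn\in\cM_{-N}$ and $c>0$, set
\begin{equation}\label{eq:scale}
\ep=c\sqrt\rho,\qquad w(z)=\ep^{-1}u(z/\sqrt\rho),\qquad \T=\R^2/\sqrt\rho\,\Gamma .
\end{equation}
Thus $\ep$ compares the radius with the spacing, and $|\T|=N$. Let $\bom:\T\to\Sph$ be the map with coordinate $w$. We say that $\bn_j$ \emph{crystallizes with radii $c_j$} if
\begin{equation}\label{eq:cryst}
\lim_{j\to\infty}\fint_{\T_j}\dist_{H^1(B_R)}\big(\bom_j(x+\cdot),\cL\big)^2dx=0\qquad\text{for every }R>0.
\end{equation}
Dividing by $\ep$ magnifies a neighbourhood of $\boe_3$ and does not move the skyrmion centres $\{\bn=-\boe_3\}$. So \eqref{eq:cryst} says that, around all but a vanishing fraction of the points of the torus, the magnetization is that of a triangular lattice of identical skyrmions.

We call $(T_j,N_j)$ \emph{admissible} if $\sqrt{\rho_j}\,\Gamma_j$ is contained in a lattice $\Lambda_j$ of covolume one that converges to $\triangle$ up to rotations. This holds if each $T_j$ carries a triangular lattice of $N_j$ points. It also holds whenever the $T_j$ have a fixed shape and $N_j\to\infty$. Indeed, the shapes of the lattices containing a given one with index $N$ become equidistributed as $N\to\infty$ \cite{COU}.

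Our first theorem covers all densities when $r$ is small, and all couplings when the density is large. There is no restriction on $N_j$.

\begin{theorem}\label{thm:main1}
Suppose that $r_j^2/(1+\rho_j)\to0$. For large $j$, let $c\in(0,1)$ be the solution of
\begin{equation}\label{eq:c}
c+\pi\rho c(4-c^2)=2r.
\end{equation}
Set $\ep=c\sqrt\rho$, $\eta=\ep^2(c^2+\ep^2)$ and
\[
e_*=4\pi-2\pi c^2-2\pi^2(4-c^2)\ep^2+2\cS_\triangle c^2\ep^2
+16\pi^2\ep^4\Big(2\pi\log\frac1\ep-\frac\pi2+\cW_\triangle\Big).
\]
\begin{enumerate}
\item We have $N^{-1}\inf_{\cM_{-N}}E_r\ge e_*-o(\eta)$. If $(T_j,N_j)$ is admissible, then $N^{-1}\inf_{\cM_{-N}}E_r=e_*+o(\eta)$.
\item Every sequence $\bn_j\in\cM_{-N_j}$ with $N^{-1}E_r[\bn_j]\le e_*+o(\eta)$ crystallizes with radii $c_j$.
\end{enumerate}
\end{theorem}

\begin{remark}[The dilute gas]
For admissible sequences with $r\to0$ and $\rho/r^2\to0$, the formula becomes
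\[
\frac1N\inf_{\cM_{-N}}E_r=4\pi(1-2r^2)+32r^2\rho\,\big(\pi^2(1-r^2)+\cS_\triangle r^2+o(r^2)\big).
\]
The first term is the infimum per skyrmion found in \cite{IMRS}. The second measures the repulsion that prevents this infimum from being attained in the plane.
\end{remark}

At high density the special form of $V$ plays no role. Consider
\[
E_{r,\alpha,\beta}=D+rH+\alpha Z+\beta A,
\]
where
\begin{equation}\label{eq:ab}
m:=\alpha+\beta+2r^2>0,\qquad \alpha+r^2>0.
\end{equation}
This allows every $r>0$, every field $\alpha\ge0$, every easy-axis anisotropy $\beta\ge0$, and a range of easy-plane anisotropies that includes $E_r=E_{r,1,-1}$.

\begin{theorem}\label{thm:main2}
Fix $r>0$ and $\alpha,\beta$ satisfying \eqref{eq:ab}, and suppose that $\rho_j\to\infty$. Then both conclusions of Theorem \ref{thm:main1} hold for $E_{r,\alpha,\beta}$, with $c=r/(2\pi\rho)$, $\eta=\rho^{-2}$ and
\[
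e_*=4\pi-\frac{2r^2}{\rho}+\frac{mr^2}{2\pi^2\rho^2}
\Big(2\pi\log\frac{2\pi\sqrt\rho}{r}-\pi\frac{\beta+r^2}{m}+\cW_\triangle\Big).
\]
\end{theorem}

These theorems apply to almost minimizers, and so do not require existence. On a fixed torus, minimizers do exist in both regimes.

\begin{theorem}\label{thm:main3}
Fix a flat torus $T$. Under \eqref{eq:ab}, the energy $E_{r,\alpha,\beta}$ has a minimizer in $\cM_{-N}$ for every sufficiently large $N$, and these minimizers crystallize as $N\to\infty$. If $r^2|T|<4\pi$, then $E_r$ has a minimizer in $\cM_{-N}$ for every $N\ge1$.
\end{theorem}

\begin{remark}[Scope]
The crystallization is asymptotic, and we do not claim exact periodicity. The degree is prescribed. The ground state with free degree for $1/\sqrt2<r<1$, discussed in \cite{IMRS}, is not covered.

We use the universal optimality of the triangular lattice, conjectured in \cite{CK} and proved in the recent preprints \cite{O1,O2}. It is stated as Theorem \ref{thm:UO}. We have not re-verified its proof. It enters only in Section \ref{subsec:opt}, and the reduction of the field theory to a pair energy is independent of it.
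\end{remark}

The proof starts from a one-parameter family of Bogomol'nyi factorizations. These force $w$ to solve $\db w=-\pi$ in the limit, so that $w$ is the electric field of point charges in a uniform background. Two energies remain. One is a renormalized $L^2$-norm of $w$, which is the Coulomb energy. The other is the squared $L^2$-norm of $\rd w+w^2$, which appears to be a four-body interaction. The identity
\[
\db(\rd w+w^2)=-2\pi w
\]
shows that it is bounded below, sharply, by a pair energy with the biharmonic kernel. Both pair energies are positive superpositions of Gaussian energies.

Several ingredients come from earlier work. The equation for $w$ is the Bogomol'nyi equation solved in \cite{BRS}, and its solution $w_\triangle$ appears in \cite{HST}. Calibrations of a single skyrmion are used in \cite{Duan,DMSS}, and the expression $\rd w+w^2$ is familiar from the loop equations of Coulomb gases \cite{ZW}. The passage to stationary random fields follows \cite{SS}. The heat-kernel representation follows \cite{PS}. The equality case of universal optimality is treated as in \cite{CKMRV}; see also \cite{CCV,FP}.

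Section \ref{sec:prelim} reduces Theorems \ref{thm:main1} and \ref{thm:main2} to a single normalized statement. Section \ref{sec:energy} bounds the energy from above and below, and Section \ref{sec:rigidity} solves the resulting limit problem. Theorem \ref{thm:main3} is proved in Section \ref{sec:existence}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Properties of the functionals}
We write $\rd=\frac12(\rd_1-i\rd_2)$ and $\db=\frac12(\rd_1+i\rd_2)$. The coordinate $u$ reverses orientation, so $u:T\to\hat\C$ has degree $N$ when $\bn\in\cM_{-N}$. We call a map \emph{regular} if it is smooth and takes the value $u=\infty$ at finitely many points.

Smooth maps are dense in $H^1(T;\Sph)$ \cite{SU}. By Sard's theorem and a small rotation of the sphere, so are regular maps. For each fixed $j$, the energies, the degree and the integral in \eqref{eq:cryst} are continuous in $H^1$. It therefore suffices to prove Theorems \ref{thm:main1} and \ref{thm:main2} for regular maps.

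\begin{lemma}\label{L:null}
Let $u$ be regular of degree $N$, and write $s=|u|^2$. Let $\phi$ be a bounded Borel function on $[0,\infty)$ with $\phi(s)=O(s^{-2})$. Then
\begin{equation}\label{eq:N1}
\int_T\phi(s)\big(|\rd u|^2-|\db u|^2\big)dx=\pi N\int_0^\infty\phi .
\end{equation}
If $\phi$ is continuous and $F(s)=-\int_s^\infty\phi$, then
\begin{equation}\label{eq:N2}
\int_T\Big(\phi(s)\,\bar u^2\rd u+(sF)'(s)\,\overline{\db u}\Big)dx=0.
\end{equation}
\end{lemma}

\begin{proof}
The first identity is the degree formula. The integrand of the second is $\rd\big(\bar uF(|u|^2)\big)$, and $\bar uF(|u|^2)$ is a Lipschitz function of $u\in\hat\C$.
\end{proof}

Put $\omega=(1+|u|^2)^{-1}=\frac12(1+n_3)$. Then $\frac12|\nabla\bn|^2=4\omega^2(|\rd u|^2+|\db u|^2)$, and
\[
(\bn+\boe_3)\cdot(\nabla\times\bn)=(1+n_3)^2\Big(\rd_1\frac{n_2}{1+n_3}-\rd_2\frac{n_1}{1+n_3}\Big)=8\omega^2\Re\db u .
\]
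The function $\boe_3\cdot(\nabla\times\bn)$ has integral zero on $T$. Using \eqref{eq:N1}, we obtain
\begin{equation}\label{eq:DH}
D=4\pi N+8\int_T\omega^2|\db u|^2,\qquad H=8\int_T\omega^2\Re\db u,\qquad V=2\int_T\omega^2|u|^4 .
\end{equation}

\begin{lemma}\label{L:fact}
Let $u$ be regular of degree $N$. For every $c\in\R$,
\begin{multline}\label{eq:fact1}
E_r=(4\pi-2\pi c^2)N\\
+\int_T\omega^2\Big(2|c\,\rd u+u^2|^2+(8-2c^2)|\db u|^2+(8r-4c)\Re\db u\Big)dx.
\end{multline}
Under \eqref{eq:ab}, with $\kappa=-(\beta+r^2)/m>-1$,
\begin{equation}\label{eq:fact2}
E_{r,\alpha,\beta}=4\pi N-2r^2|T|+\int_T\Big(8\omega^2\big|\db u+\tfrac r2\big|^2+U\Big)dx,
\end{equation}
where $U=2m(1-\omega)\big(1+\kappa(1-\omega)\big)\ge0$.
\end{lemma}

\begin{proof}
For $\phi=(1+s)^{-2}$ we have $(sF)'=-\phi$. Hence Lemma \ref{L:null} gives
\[
\int_T\omega^2|c\,\rd u+u^2|^2=\pi c^2N+\int_T\omega^2\big(c^2|\db u|^2+2c\Re\db u+|u|^4\big).
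\]
Together with \eqref{eq:DH}, this is \eqref{eq:fact1}. For \eqref{eq:fact2}, complete the square in $D+rH$. The remaining potential is $2\alpha(1-\omega)+2\beta\omega(1-\omega)+2r^2(1-\omega^2)=U$.
\end{proof}

The case $c=2r$ of \eqref{eq:fact1} is the factorization used in \cite{DM,IMRS}. We will instead adapt $c$ to the density.

\subsection{The normalized problem}
Let $\T$ be a torus of area $N$, and let $\av{\cdot}$ denote the average over $\T$. Fix $\kappa>-1$. For $\ep>0$ and a regular map $w:\T\to\hat\C$ of degree $N$, we now write
\[
s=|w|^2,\qquad \omega=\frac1{1+\ep^2s},\qquad p=\omega\big(1+\kappa(1-\omega)\big),\qquad S=\rd w+w^2 .
\]
Note that $C^{-1}\omega\le p\le C\omega$, where $C$ depends only on $\kappa$. For $a\ge0$ and $b>0$, define
\begin{gather*}
\cB=\av{\omega^2|\db w+\pi|^2},\qquad \cS=\av{\omega^2|S|^2},\qquad \cP=\av{p|w|^2},\\
\cG=\cB+a\cS+b\cP,\qquad
g_*=a\cS_\triangle+b\Big(2\pi\log\frac1\ep+\pi\kappa+\cW_\triangle\Big).
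\end{gather*}

\begin{theorem}\label{thm:norm}
Suppose that $\ep_j\to0$ and $a_j+b_j\log^2\ep_j\to0$. Let $w_j:\T_j\to\hat\C$ be regular of degree $N_j=|\T_j|$.
\begin{enumerate}
\item We have $\cG[w_j]\ge g_*-o(a+b)$.
\item If $\cG[w_j]\le g_*+o(a+b)$, then \eqref{eq:cryst} holds.
\item If $(\T_j,N_j)$ is admissible, then some choice of $w_j$ satisfies $\cG[w_j]\le g_*+o(a+b)$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorems \ref{thm:main1} and \ref{thm:main2}, given Theorem \ref{thm:norm}]
The left side of \eqref{eq:c} increases from $0$ to $1+3\pi\rho$ on $[0,1]$. So $c$ is well defined for large $j$, and $c\le2r/(1+3\pi\rho)$. It follows that $c^2+\ep^2\le4r^2/(1+\rho)\to0$.

By \eqref{eq:c}, the last two terms in the bracket in \eqref{eq:fact1} equal
\[
(8-2c^2)\big(|\db u+\pi\rho c|^2-\pi^2\rho^2c^2\big).
\]
Rescale by \eqref{eq:scale}, and note that $1-\omega^2=2\ep^2sp$ when $\kappa=-\frac12$. We obtain
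\[
N^{-1}E_r=4\pi-2\pi c^2-2\pi^2(4-c^2)\ep^2+2(4-c^2)\ep^2\,\cG[w],
\]
with $a=c^2/(4-c^2)$, $b=2\pi^2\ep^2$ and $\kappa=-\frac12$. Since $c^2\ep^4\log\ep=o(\eta)$, Theorem \ref{thm:main1} follows.

For $c=r/(2\pi\rho)$, the same rescaling turns \eqref{eq:fact2} into
\[
N^{-1}E_{r,\alpha,\beta}=4\pi-2r^2/\rho+8\ep^2\cG[w],
\]
with $a=0$, $b=m/(4\rho)$ and $\ep=r/(2\pi\sqrt\rho)$. This gives Theorem \ref{thm:main2}.
\end{proof}

\subsection{Lattice fields}\label{subsec:lattice}
For a lattice $\Lambda$ of covolume one, let $w_\Lambda$ be the unique odd $\Lambda$-periodic solution of
\[
\db w_\Lambda=\pi\Big(\sum_{x\in\Lambda}\delta_x-1\Big).
\]
It equals $\zeta_\Lambda(z)-k_\Lambda z-\pi\bar z$ for a constant $k_\Lambda$ that depends continuously on $\Lambda$, and $k_\triangle=0$ by symmetry. Near the origin,
\begin{equation}\label{eq:near0}
w_\Lambda=z^{-1}+O(|z|),\qquad \rd w_\Lambda+w_\Lambda^2=O(1),
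\end{equation}
locally uniformly in $\Lambda$.

Let $G_t(x)=(4\pi t)^{-1}e^{-|x|^2/4t}$, and let $\triangle'$ be $2\pi$ times the dual lattice of $\triangle$. By Poisson summation,
\[
v_\triangle(t):=\sum_{x\in\triangle}G_{2t}(x)-1=\sum_{k\in\triangle'\setminus\{0\}}e^{-2t|k|^2}.
\]
We write $\gamma$ for Euler's constant.

\begin{lemma}\label{L:const}
We have
\begin{gather*}
\int_{\C/\triangle}|\rd w_\triangle+w_\triangle^2|^2dx=256\pi^4\int_0^\infty t\,v_\triangle(t)\,dt=\cS_\triangle,\\
\lim_{t\to0}\Big(8\pi^2\int_t^\infty v_\triangle+\pi\log(8t)\Big)=\cW_\triangle+\pi\gamma .
\end{gather*}
\end{lemma}

\begin{proof}
The Fourier coefficients of $w_\triangle$ have modulus $2\pi/|k|$ for $k\in\triangle'\setminus\{0\}$, and its mean is zero. The bounded function $S=\rd w_\triangle+w_\triangle^2$ satisfies $\db S=-2\pi w_\triangle$, and has mean zero by sixfold symmetry. Hence
\[
\int_{\C/\triangle}|S|^2=64\pi^4\sum_{k\in\triangle'\setminus\{0\}}|k|^{-4}=256\pi^4\int_0^\infty t\,v_\triangle(t)\,dt .
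\]
The values of $|k|^2$ are $8\pi^2/\sqrt3$ times those of the form defining $\cS_\triangle$. This proves the first formula.

Next, $8\pi^2\int_t^\infty v_\triangle=\int_{\C/\triangle}|G_t*w_\triangle|^2$. Moreover
\[
G_t*w_\triangle=w_\triangle-\sum_{x\in\triangle}\frac{e^{-|z-x|^2/4t}}{z-x},
\]
since both sides are odd and periodic and have the same $\db$-derivative. For fixed $R$, as $t\to0$,
\[
\int_{B_R}\frac{(1-e^{-|z|^2/4t})^2}{|z|^2}dx=\pi\log\frac{R^2}{8t}+\pi\gamma+o(1).
\]
The second formula follows from this and \eqref{eq:near0}, on letting $t\to0$ and then $R\to0$.
\end{proof}

\section{Minimal energy}\label{sec:energy}

We first test the energy with lattice fields. We then extract the energy of the skyrmion cores from an arbitrary map, and pass to the limit in what remains.

\subsection{Upper bound}

\begin{proof}[Proof of Theorem \ref{thm:norm} (3)]
Take $w_j=w_{\Lambda_j}$, which is regular of degree $N_j$ on $\T_j$. After a rotation we may assume that $\Lambda_j\to\triangle$. Then $\cB=0$. Since $\omega\le1$, Lemma \ref{L:const} and \eqref{eq:near0} give $\cS\le\cS_\triangle+o(1)$.

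We have $p|w|^2=\ep^{-2}P(\ep^2|w|^2)$ for the Lipschitz function
\[
P(x)=\frac x{1+x}+\kappa\frac{x^2}{(1+x)^2}.
\]
By \eqref{eq:near0}, $|w_j|^2=|z|^{-2}+O(1)$ near $0$. For small fixed $R$, therefore,
\[
\int_{B_R}p|w_j|^2=\pi\int_{\ep^2/R^2}^\infty\frac{P(x)}{x^2}dx+O(R^2)
=2\pi\log\frac R\ep+\pi\kappa+O(R^2)+o(1).
\]
The integral over the rest of the cell converges to $\int_{(\C/\triangle)\setminus B_R}|w_\triangle|^2$. Letting $R\to0$, we get $\cP=2\pi\log(1/\ep)+\pi\kappa+\cW_\triangle+o(1)$.
\end{proof}

\subsection{The energy of the cores}
For $0<\delta\le1$, set
\begin{equation}\label{eq:Y}
\chi=\frac{\delta^2s}{1+\delta^2s},\qquad
Y_\delta=w+\chi\frac{\rd w}{w}=\frac{w+\delta^2\bar wS}{1+\delta^2s},\qquad
\cY_\delta=\av{p|Y_\delta|^2}.
\end{equation}
If $w=1/z$, then $Y_\delta=\bar z/(\delta^2+|z|^2)$. Thus $Y_\delta$ smooths the poles at scale $\delta$, and its definition does not require us to locate them. We also put $\sigma=\omega s\le s$.

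\begin{lemma}\label{L:core}
Let $0<2\ep\le\delta\le1$. There is a constant $C$, depending only on $\kappa$, such that
\begin{equation}\label{eq:tail}
\av{\mathbf 1_{\{\sigma>t\}}}\le\frac Ct\,(1+\cB+\cY_\delta)\qquad(t>0)
\end{equation}
and
\begin{equation}\label{eq:core}
\cP\ge(1-C\delta)\cY_\delta+\pi\int_0^\infty p\chi(2-\chi)\frac{ds}s
-C\big(\delta+\cB+|\log\ep|\sqrt{\cB}\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\phi=p\chi/s$. Then
\begin{equation}\label{eq:phi}
\phi\le\frac{C\delta^2\omega}{1+\delta^2s}\le C\delta^2\omega^2,
\qquad\text{so that}\qquad
\av{\phi|\db w|^2}\le C\delta^2(1+\cB).
\end{equation}

By \eqref{eq:Y} we have $ps\le2p|Y_\delta|^2+2\phi\chi|\rd w|^2$. Multiply this by $\psi=(t/\sigma)\mathbf 1_{\{\sigma>t\}}\le1$, and observe that
\[
\psi ps\ge C^{-1}t\,\mathbf 1_{\{\sigma>t\}},\qquad
\psi\phi\chi\le Ct\,s^{-2}\mathbf 1_{\{s>t\}}.
\]
By \eqref{eq:N1} and \eqref{eq:phi}, $\av{\psi\phi\chi|\rd w|^2}\le C(1+\cB)$. This proves \eqref{eq:tail}.

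Expanding $|Y_\delta|^2$ gives
\[
\cP=\cY_\delta-2\Re\av{\phi\,\bar w^2\rd w}-\av{\phi\chi|\rd w|^2}.
\]
Let $\Phi(s)=s\phi(s)+\int_0^s\phi$. In the notation of Lemma \ref{L:null}, $(sF)'=\Phi-\int_0^\infty\phi$. The two identities of that lemma yield
\begin{multline}\label{eq:exact}
\cP=\cY_\delta+\pi\int_0^\infty\phi\,(2-\chi)\,ds\\
-2\pi\av{\Phi}+2\av{(sF)'\Re(\db w+\pi)}-\av{\phi\chi|\db w|^2}.
\end{multline}
We estimate the three terms in the second line. The last is controlled by \eqref{eq:phi}.

The first inequality in \eqref{eq:phi} gives $s\phi\le C\omega$. It also gives $|F|\le C|\log\ep|$ for all $s$, and $|F|\le C(\ep^2s)^{-1}$ for $s\ge\ep^{-2}$. Hence $|(sF)'|\le C|\log\ep|\,\omega$, and the middle term is at most $C|\log\ep|\sqrt{\cB}$ in absolute value.

Finally,
\[
\int_0^s\phi\le C\log\frac{1+\delta^2s}{1+\ep^2s}\le C\log(1+\delta^2\sigma),\qquad
s\phi\le\frac{C\delta^2\sigma}{1+\delta^2\sigma}.
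\]
So $\Phi\le C\log(1+\delta^2\sigma)$. By \eqref{eq:tail},
\[
\av{\Phi}\le C\int_0^\infty\frac{\delta^2\av{\mathbf 1_{\{\sigma>t\}}}}{1+\delta^2t}\,dt
\le C\delta^2\log(1+\delta^{-2})\,(1+\cB+\cY_\delta).
\]
Since $\delta^2\log(1+\delta^{-2})\le C\delta$, we obtain \eqref{eq:core} from \eqref{eq:exact}.
\end{proof}

For fixed $\delta$ and $\ep\to0$, direct integration gives
\[
\int_0^\infty p\chi(2-\chi)\frac{ds}s=2\log\frac\delta\ep+1+\kappa+o(1).
\]
Under the hypotheses of Theorem \ref{thm:norm}, we also have, for large $j$,
\[
Cb\big(\cB+|\log\ep|\sqrt{\cB}\big)\le\tfrac12\cB+C^2b^2\log^2\ep=\tfrac12\cB+o(b).
\]
Consequently there is $C_0\ge1$ such that, for every fixed $\delta\le\delta_0:=1/(2C_0)$,
\begin{multline}\label{eq:lower}
\cG-g_*\ge\tfrac12\cB+a(\cS-\cS_\triangle)\\
+b\big((1-C_0\delta)\cY_\delta+2\pi\log\delta+\pi-\cW_\triangle-C_0\delta-o(1)\big).
\end{multline}

\subsection{Passage to the limit}
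A \emph{limit field} is a random map $w:\C\to\hat\C$ with translation-invariant law and the following properties:
\begin{itemize}
\item almost surely, $w+\pi\bar z$ is a meromorphic function;
\item there is $C$ such that $\mathbb P(|w(0)|^2>t)\le C/t$ for all $t>0$;
\item $\Ex|Y_\delta(0)|^2<\infty$ for every $\delta\in(0,1]$.
\end{itemize}
By the last expression for $Y_\delta$ in \eqref{eq:Y}, the third property holds for every $\delta$ once it holds for one. For a stationary field $f$ we write $\|f\|^2=\Ex|f(0)|^2$. The two energies of a limit field are
\[
\cS[w]=\|S\|^2,\qquad
\cW[w]=\pi+\limsup_{\delta\to0}\big(\|Y_\delta\|^2+2\pi\log\delta\big).
\]

\begin{proposition}\label{P:limit}
In the setting of Theorem \ref{thm:norm}, suppose that
\[
\frac{\cG[w_j]-g_*}{a+b}\to L\in[-\infty,\infty),\qquad\frac b{a+b}\to\lambda .
\]
Let $x$ be uniformly distributed on $\T_j$. Then $\cB\to0$. Along a subsequence, $\bom_j(x+\cdot)$ converges in law in $L^2_{\rm loc}(\C;\Sph)$ to a map whose coordinate $w$ is a limit field, and
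\begin{equation}\label{eq:liminf}
L\ge(1-\lambda)\big(\cS[w]-\cS_\triangle\big)+\lambda\big(\cW[w]-\cW_\triangle\big).
\end{equation}
Here a term with coefficient zero is omitted.
\end{proposition}

\begin{proof}
Taking $\delta=\delta_0$ in \eqref{eq:lower} gives
\[
\cB+a\cS+b\cY_{\delta_0}\le C(a+b).
\]
In particular $\cB\to0$. By \eqref{eq:Y} we have $p|Y_{\delta_0}|^2\le C(1+\omega^2|S|^2)$. Hence $\cY_{\delta_0}\le C$, whether $a\le b$ or $a>b$. Since $(1+s)^{-1}\le\omega$, \eqref{eq:DH} also gives
\begin{equation}\label{eq:Dir}
\tfrac12\av{|\nabla\bom_j|^2}=4\pi+8\av{(1+s)^{-2}|\db w_j|^2}\le C .
\end{equation}

By \eqref{eq:Dir} and Rellich's theorem, the laws of $\bom_j(x+\cdot)$ are tight. They are translation invariant, and so is any limit. Pass to a convergent subsequence. By Skorokhod's theorem, we may realize it as an almost surely convergent sequence $\bom_j\to\bom$ on one probability space $\Omega$. For every $R$, we then have
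\begin{equation}\label{eq:conv}
\bom_j\to\bom,\qquad\nabla\bom_j\rightharpoonup\nabla\bom\qquad\text{in }L^2(\Omega\times B_R).
\end{equation}
After a further extraction, $\bom_j\to\bom$ almost everywhere on $\Omega\times\C$. Then $\sigma_j\to|w|^2$ in $[0,\infty]$ almost everywhere. By \eqref{eq:tail} and Fatou's lemma, $w$ satisfies the tail bound in the definition of a limit field. In particular $w$ is finite almost everywhere.

Let $\psi\in C_c(\C)$ with $0\le\psi\le1$. By \eqref{eq:conv}, $\psi(w_j)\nabla w_j\rightharpoonup\psi(w)\nabla w$. The weights $\omega$ and $p$ tend to $1$ uniformly on the support of $\psi$. The expressions $\db w+\pi$, $S$ and $Y_\delta$ are affine in $\nabla w$, with coefficients continuous in $w$. Using weak lower semicontinuity and then letting $\psi\uparrow1$, we obtain
\[
\db w=-\pi\ \text{ a.e.},\qquad
\|S\|^2\le\liminf\cS,\qquad
\|Y_\delta\|^2\le\liminf\cY_\delta .
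\]

Translations act smoothly on $\hat\C$. So, almost surely, $f=w+\pi\bar z$ is the coordinate of a map $\mathbf f\in H^1_{\rm loc}(\C;\Sph)$, and $\db f=0$ almost everywhere. This means that $\rd_1\mathbf f=\pm\mathbf f\times\rd_2\mathbf f$ with a fixed sign, which implies $\Delta\mathbf f=\pm2\,\rd_1\mathbf f\times\rd_2\mathbf f$ in distributions. By Wente's lemma \cite{Wen}, $\mathbf f$ is continuous. Locally, then, $f$ or $1/f$ is a bounded $H^1$ solution of the Cauchy--Riemann equation. Hence $f$ is meromorphic, and $w$ is a limit field.

Dividing \eqref{eq:lower} by $a+b$ and letting $j\to\infty$, we find for every $\delta\le\delta_0$ that
\begin{multline*}
L\ge(1-\lambda)\big(\cS[w]-\cS_\triangle\big)\\
+\lambda\big((1-C_0\delta)\|Y_\delta\|^2+2\pi\log\delta+\pi-\cW_\triangle-C_0\delta\big).
\end{multline*}
If $\lambda>0$, this shows that $\|Y_\delta\|^2=O(|\log\delta|)$, so $\delta\|Y_\delta\|^2\to0$. Letting $\delta\to0$ proves \eqref{eq:liminf}.
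\end{proof}

\section{Rigidity of limit fields}\label{sec:rigidity}

In this section $w$ is a limit field, $X$ is its set of poles, and $\mu=\sum_{x\in X}\delta_x$. We bound $\cS[w]$ and $\cW[w]$ from below by pair energies of $X$, and then identify the case of equality. We write $\square=(0,1)^2$.

\subsection{The charges}
Near a pole $x_0$ of order $k$, we have $Y_\delta=w-k/(z-x_0)+O(1)$. Since $Y_\delta\in L^2_{\rm loc}$ almost surely, every pole is simple and has residue $1$. Thus
\begin{equation}\label{eq:charges}
\db w=\pi(\mu-1)\qquad\text{in distributions}.
\end{equation}

The tail bound gives $\Ex|w(0)|<\infty$. Let $\mathcal I$ be the $\sigma$-algebra of translation-invariant events. Since $\Ex[w(x)\mid\mathcal I]$ does not depend on $x$, \eqref{eq:charges} shows that $\Ex[\mu\mid\mathcal I]$ is Lebesgue measure. By the spatial ergodic theorem \cite{NZ},
\begin{equation}\label{eq:density}
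\lim_{R\to\infty}\frac{\mu(B_R)}{\pi R^2}=1\qquad\text{almost surely}.
\end{equation}

Let $\ell_\delta=\log(1+\delta^2|w|^2)$, which belongs to $W^{1,1}_{\rm loc}$. Differentiating, and using $\db w=-\pi$ away from $X$, we get
\begin{equation}\label{eq:split}
w+\rd\ell_\delta=Y_\delta-R_\delta,\qquad
R_\delta=\frac{\pi\delta^2w}{1+\delta^2|w|^2},\qquad|R_\delta|\le\frac{\pi\delta}2 .
\end{equation}
The tail bound also gives
\begin{equation}\label{eq:ell}
\|\ell_\delta\|^2\le C\delta^2\int_0^\infty\frac{\log(1+x)}{x(1+x)}dx\le C\delta^2 .
\end{equation}

For a stationary integrable field or measure $f$, write $f^t=G_t*f$. If $\|f\|<\infty$ and $\nu$ is the spectral measure of $f$, then $\|f^t\|^2=\int e^{-2t|k|^2}d\nu(k)$. Therefore
\begin{equation}\label{eq:heat}
-\frac d{dt}\|f^t\|^2=8\|\db f^t\|^2 .
\end{equation}
By \eqref{eq:split} and \eqref{eq:ell}, the quantity $J(t)=\|w^t\|^2$ is finite for every $t>0$. By \eqref{eq:charges}, so is
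\begin{equation}\label{eq:v}
v(t):=\|\mu^t-1\|^2=\Ex\sum_{x\in X\cap\square}\ \sum_{y\in X}G_{2t}(x-y)-1 .
\end{equation}
The second equality follows from stationarity and $G_t*G_t=G_{2t}$. Applying \eqref{eq:heat} to the smoothed fields $w^t$ gives
\begin{equation}\label{eq:J}
J(t)=J_\infty+8\pi^2\int_t^\infty v,\qquad J_\infty=\lim_{t\to\infty}J(t)\ge0 .
\end{equation}

\subsection{The biharmonic term}

\begin{proposition}\label{P:S}
If $\cS[w]<\infty$, then $J_\infty=0$ and
\[
\cS[w]\ge256\pi^4\int_0^\infty t\,v(t)\,dt .
\]
\end{proposition}

\begin{proof}
Near a pole, $w=(z-x_0)^{-1}+k_0+O(|z-x_0|)$ for some $k_0\in\C$, and so $S=2k_0/(z-x_0)+O(1)$. Since $S\in L^2_{\rm loc}$ almost surely, $k_0=0$ and $S$ is locally bounded. Away from $X$,
\[
\db S=\rd\db w+2w\,\db w=-2\pi w .
\]
As $S$ is locally bounded, this identity holds in distributions on $\C$. Hence \eqref{eq:heat} gives
\[
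\|S\|^2\ge8\int_0^\infty\|\db S^t\|^2dt=32\pi^2\int_0^\infty J(t)\,dt .
\]
The claim now follows from \eqref{eq:J}.
\end{proof}

\subsection{The Coulomb term}

\begin{proposition}\label{P:W}
We have
\[
\cW[w]\ge\liminf_{t\to0}\big(J(t)+\pi\log(8t)\big)-\pi\gamma .
\]
\end{proposition}

\begin{proof}
We may assume that $\cW[w]<\infty$, so that $\|Y_\delta\|^2=O(|\log\delta|)$. Fix $\tau>1$, put $t=\tau\delta^2$, and let $\delta\to0$. By stationarity,
\begin{equation}\label{eq:var}
\|Y_\delta\|^2=\|Y_\delta^t\|^2+\frac12\,\Ex\int_\square\int_\C G_{2t}(x-y)\,|Y_\delta(x)-Y_\delta(y)|^2dy\,dx .
\end{equation}

We begin with the first term. By \eqref{eq:split},
\[
\|Y_\delta^t\|^2\ge\|w^t+\rd\ell_\delta^t\|^2-o(1).
\]
Stationarity allows integration by parts under the expectation. With \eqref{eq:charges} it gives
\[
\big|\Ex[\overline{w^t}\,\rd\ell_\delta^t]\big|
=\pi\big|\Ex[(\mu^t-1)\,\ell_\delta^t]\big|
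\le\pi\sqrt{v(t)}\,\|\ell_\delta\| .
\]
By \eqref{eq:v}, the function $t(v(t)+1)$ is nondecreasing, so $v(t)\le C/t$ for $t\le1$. Using \eqref{eq:ell}, we conclude that
\begin{equation}\label{eq:low}
\|Y_\delta^t\|^2\ge J(t)-C\tau^{-1/2}-o(1),
\end{equation}
with $C$ independent of $\tau$.

We turn to the second term. At each pole $x_0$ we have, for $z\ne0$,
\[
\delta Y_\delta(x_0+\delta z)\to f(z):=\frac{\bar z}{1+|z|^2}.
\]
Fix $K$, and restrict both integration variables to the discs $B_{K\delta}(x_0)$, $x_0\in X\cap\square$. For each realization, these discs are disjoint and contained in $\square$ when $\delta$ is small. Rescale, apply Fatou's lemma, and let $K\to\infty$. Since $\Ex\,\mu(\square)=1$, the lower limit of the second term in \eqref{eq:var} is at least
\[
I(\tau)=\frac12\int_\C\int_\C G_{2\tau}(x-y)\,|f(x)-f(y)|^2dy\,dx .
\]

It remains to compute $I(\tau)$. The Fourier transform of $\db f=(1+|z|^2)^{-2}$ is $\pi|k|K_1(|k|)$, where $K_1$ is the modified Bessel function. By Plancherel's theorem,
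\[
I(\tau)=2\pi\int_0^\infty(1-e^{-2\tau k^2})K_1(k)^2k\,dk .
\]
As $k_0\to0$, we have $k_0K_1(k_0)=1+O(k_0)$ and
\[
\int_{k_0}^\infty K_1(k)^2k\,dk=\frac{k_0^2}2\big(K_0K_2-K_1^2\big)(k_0)=\log\frac2{k_0}-\gamma-\frac12+o(1).
\]
Take $k_0=\tau^{-1/4}$. The integral over $(0,k_0)$ in $I(\tau)$ is $\frac12\log(2\tau k_0^2)+\frac\gamma2+o(1)$. Therefore
\[
I(\tau)=\pi\log(8\tau)-\pi\gamma-\pi+o(1)\qquad(\tau\to\infty).
\]
Insert this and \eqref{eq:low} into \eqref{eq:var}. Since $\pi\log(8\tau)+2\pi\log\delta=\pi\log(8t)$, the claim follows on letting $\delta\to0$ and then $\tau\to\infty$.
\end{proof}

\subsection{Optimality of the triangular lattice}\label{subsec:opt}
We use the Gaussian case of universal optimality.

\begin{theorem}[\cite{O1,O2}]\label{thm:UO}
Let $X\subset\R^2$ be locally finite, with $\#(X\cap B_R)/(\pi R^2)\to1$ as $R\to\infty$. Then, for every $q>0$,
\[
\liminf_{R\to\infty}\frac1{\#(X\cap B_R)}\sum_{\substack{x,y\in X\cap B_R\\x\ne y}}e^{-q|x-y|^2}
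\ge\sum_{x\in\triangle\setminus\{0\}}e^{-q|x|^2}.
\]
\end{theorem}

\begin{proposition}\label{P:rigid}
Every limit field satisfies $\cS[w]\ge\cS_\triangle$ and $\cW[w]\ge\cW_\triangle$. If equality holds in either inequality, then $w$ is almost surely the coordinate of an element of $\cL$.
\end{proposition}

\begin{proof}
Fix $t>0$. By the ergodic theorem \cite{NZ}, the averages
\[
\frac1{\pi R^2}\sum_{x\in X\cap B_R}\ \sum_{y\in X}G_{2t}(x-y)
\]
converge almost surely to a random variable with expectation $v(t)+1$. By \eqref{eq:density} and Theorem \ref{thm:UO}, this variable is at least $v_\triangle(t)+1$. Thus $v\ge v_\triangle$.

Propositions \ref{P:S} and \ref{P:W}, together with \eqref{eq:J} and Lemma \ref{L:const}, now give
\begin{align*}
\cS[w]-\cS_\triangle&\ge256\pi^4\int_0^\infty t\,(v-v_\triangle)\,dt\ge0,\\
\cW[w]-\cW_\triangle&\ge J_\infty+8\pi^2\int_0^\infty(v-v_\triangle)\,dt\ge0 .
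\end{align*}
Suppose that one of the left sides vanishes. Then $J_\infty=0$ and, by continuity, $v\equiv v_\triangle$. Uniqueness of the Laplace transform and \eqref{eq:v} yield
\[
\Ex\sum_{x\in X\cap\square}\ \sum_{y\in X\setminus\{x\}}\delta_{|x-y|^2}
=\sum_{x\in\triangle\setminus\{0\}}\delta_{|x|^2}.
\]
Let $d$ be the minimal distance in $\triangle$. Almost surely, no two points of $X$ are closer than $d$. Each point therefore has at most six neighbours at distance $d$. The mean number is six, so almost surely every point has exactly six, and they form a regular hexagon. Since $X$ is nonempty, it contains a congruent copy of $\triangle$. Every point of the plane is at distance less than $d$ from this copy, so $X$ equals it.

Let $w_X$ be the coordinate of the element of $\cL$ with poles $X$. By \eqref{eq:charges}, $w-w_X$ is entire. By the mean value property, it equals $w^t-w_X^t$ for every $t$. As $t\to\infty$, we have $w_X^t\to0$ uniformly and $\|w^t\|^2\to J_\infty=0$. Hence $w=w_X$.
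\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:norm} (1) and (2)]
By Propositions \ref{P:limit} and \ref{P:rigid}, every limit point $L$ of $(\cG[w_j]-g_*)/(a+b)$ is nonnegative. This proves (1).

Under the hypothesis of (2), $L=0$. At least one coefficient in \eqref{eq:liminf} is positive, so the limit $\bom$ in \eqref{eq:conv} belongs to $\cL$ almost surely. Since $\cB\to0$, \eqref{eq:Dir} and bounded convergence give
\[
\tfrac12\av{|\nabla\bom_j|^2}\to4\pi+8\pi^2\,\Ex\,(1+|w(0)|^2)^{-2}.
\]
By stationarity, expectations of local quantities for $\bom$ equal their averages over a cell. So \eqref{eq:DH}, applied on a cell, shows that the right side is $\frac12\Ex|\nabla\bom(0)|^2$. The convergence in \eqref{eq:conv} is therefore strong in $L^2(\Omega;H^1(B_R))$. This gives \eqref{eq:cryst} along a subsequence. Since the argument applies to every subsequence, \eqref{eq:cryst} holds for the whole sequence.
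\end{proof}

\section{Existence of minimizers}\label{sec:existence}

Fix $T$, assume \eqref{eq:ab}, and write $E=E_{r,\alpha,\beta}$. For $N\in\Z$, set
\[
I_N=\inf_{\cM_{-N}}E,\qquad\cE_N=I_N-4\pi N+2r^2|T| .
\]
By \eqref{eq:fact2} and density, $\cE_N\ge0$. Inserting shrinking harmonic spheres, as in \cite{BC,Mel}, gives
\begin{equation}\label{eq:sub}
I_N\le I_M+4\pi|N-M|\qquad(M,N\in\Z).
\end{equation}
In particular, $\cE_N$ is nonincreasing in $N$.

\begin{proposition}\label{P:exist}
If $\cE_N<\min\{8\pi,\,2(\alpha+r^2)|T|\}$, then $I_N$ is attained.
\end{proposition}

\begin{proof}
A minimizing sequence is bounded in $H^1$, since $r|H|\le\frac12D+C$. Let $\bn\in\cM_{-M}$ be a weak limit. The functionals $D\pm4\pi Q$ are weakly lower semicontinuous, and $H$, $Z$, $A$ are weakly continuous. Hence
\[
E[\bn]+4\pi|N-M|\le I_N .
\]
By \eqref{eq:sub}, equality holds and $\bn$ minimizes $E$ in $\cM_{-M}$. If $M>N$, then $\cE_N=\cE_M+8\pi(M-N)\ge8\pi$, contrary to the hypothesis.

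Suppose that $M<N$. Then $\cE_N=\cE_{M+1}=\cE_M$. The map $\bn$ solves $-\Delta\bn=|\nabla\bn|^2\bn+O(1+|\nabla\bn|)$. It therefore lies in $W^{2,q}$ for every $q<2$ \cite{ST}, and is smooth by bootstrapping. It is not identically $-\boe_3$, since otherwise $\cE_M=2(\alpha+r^2)|T|$.

On the nonempty open set $\mathcal O=\{\bn\ne-\boe_3\}$, let $\mathcal F(u,\db u)$ be the integrand in \eqref{eq:fact2}, and let $\xi=\omega^2(\db u+r/2)$. The Euler--Lagrange equation is
\begin{equation}\label{eq:EL}
\int_{\mathcal O}\Big(\mathcal F_u[\varphi]+16\Re(\bar\xi\,\db\varphi)\Big)dx=0 .
\end{equation}
Its coefficients are smooth, so it holds for every distribution $\varphi$ with compact support in $\mathcal O$.

Assume that $\xi(x_0)\ne0$ for some $x_0\in\mathcal O$. Let $\varphi=\psi/(z-x_0)$, where $\psi$ is a cutoff supported in a small disc in $\mathcal O$ and equal to $1$ near $x_0$. For small $\lambda\in\C\setminus\{0\}$, the map $u+\lambda\varphi$ is smooth into $\hat\C$ and has degree $M+1$. The distributional and pointwise $\db$-derivatives of $\varphi$ differ by $\pi\delta_{x_0}$. By \eqref{eq:EL}, the linear term in the change of $\int\mathcal F$ is thus $-16\pi\Re(\lambda\overline{\xi(x_0)})$. The remainder is at most
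\[
C\int_T\big(\min\{|\lambda\varphi|,|\lambda\varphi|^2\}+|\lambda|^2\big)dx=O\big(|\lambda|^2\log(1/|\lambda|)\big).
\]
A suitable choice of $\lambda$ gives $\cE_{M+1}<\cE_M$, a contradiction.

Hence $\xi=0$ on $\mathcal O$, and \eqref{eq:EL} says that the derivative of $U$ with respect to $u$ vanishes there. Since $U$ is a nonconstant polynomial in $\omega$, the function $n_3$ takes finitely many values, and so is constant. Then $\mathcal O=T$ and $\int_T\db u=0$, which contradicts $\db u=-r/2$. We conclude that $M=N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main3}]
For fixed $T$ and $N\to\infty$, the sequence $(T,N)$ is admissible, and Theorem \ref{thm:main2} gives $\cE_N=O(N^{-1}\log N)$. So Proposition \ref{P:exist} applies for large $N$, and the minimizers crystallize by Theorem \ref{thm:main2}.

For $E_r$ we have $\alpha=1$. Testing with $\boe_3$ gives $\cE_N\le\cE_0\le2r^2|T|$ for every $N\ge1$. Proposition \ref{P:exist} therefore applies whenever $r^2|T|<4\pi$.
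\end{proof}

\end{document}
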